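\documentclass[twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{\mathrm{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Grid}{\operatorname{Grid}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
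\newtheorem{lemma}[thm]{Lemma}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\title[A multidimensional Furstenberg--Weiss theorem]{A multidimensional polynomial Furstenberg--Weiss theorem and popular differences in products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ramsey theory on trees, multidimensional Szemer\'edi theorem, popular differences, entropy}

\begin{document}

\begin{abstract}
We prove that a set of positive density in a product of $d$ homogeneous trees contains a Cartesian product of arbitrarily deep arithmetic subtrees with a common gap.
This is the multidimensional Furstenberg--Weiss theorem asked for by Bulinski and Fish.
The gaps may also be polynomials in a common parameter, the popular parameters have positive lower density, and the colouring version holds for arbitrary trees of positive dimension.
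These results follow from a sharp transference principle from $\bZ^d$ to products of trees, which we prove by an entropy argument along polynomial Kakeya-type sets.
\end{abstract}

\maketitle

\section{Introduction}

Furstenberg and Weiss \cite{FW} extended Szemer\'edi's theorem to trees.
They showed that a set of positive density in a homogeneous tree contains arithmetic subtrees of every depth, and that a tree of positive dimension contains binary ones.
A combinatorial proof is due to Pach, Solymosi, and Tardos \cite{PST}.
Fish and Jiang \cite{FJ} studied how many gaps occur for such configurations, by comparing the popular gaps with sets of return times.
This paper treats products of trees, where even the existence of the corresponding configurations was an open problem.

We first recall what happens in $\bZ^d$.
Let $S_1,\ldots,S_d$ be commuting invertible measure-preserving transformations of a probability space, let $\mu(C)>0$, and let $P_1,\ldots,P_d\in\bZ[m]$ vanish at $0$.
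The theorem of Bergelson and Leibman \cite[Theorem A]{BL} gives, for every $k\ge1$,
\begin{equation}\label{BL}
\liminf_{M\to\infty}\frac1M\sum_{m=1}^M\mu\Big(\bigcap_{\bj\in\{0,\ldots,k\}^d}S_1^{-j_1P_1(m)}\cdots S_d^{-j_dP_d(m)}C\Big)>0.
\end{equation}
The case $P_i(m)=m$ is due to Furstenberg and Katznelson \cite{FK}.
It says that a dense subset of $\bZ^d$ contains a product of $d$ long arithmetic progressions with the same difference.

Bulinski and Fish \cite[Question 1.4]{BF} asked for the tree version: does a dense subset of a product of two trees contain the Cartesian product of two arithmetic subtrees with the same gap?
They proved two weaker statements.
In one, the subtree in the first coordinate may change with the vertex in the second.
In the other, the Cartesian product is replaced by a free product, which has no cycles.
Recently Fish and Skinner \cite{FS} found, in dense subsets of a product of $d$ trees, a single arithmetic tree that branches in all coordinates at once.
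The density Halpern--L\"auchli theorem \cite{DKK,DKT} involves only tuples of vertices from a common level, and does not make the levels arithmetic.

We answer the question of Bulinski and Fish affirmatively, in every dimension and with polynomial gaps.
Apart from standard inequalities, the only external input is (\ref{BL}).

\subsection{Main Results}

We summarise the definitions in the simplest case; the general ones are in Section~\ref{setup}.
Fix $q\ge2$, let $\Lambda=\{0,\ldots,q-1\}$, and regard the set $\Lambda^\ast$ of finite words as the full $q$-ary tree.
An \emph{arithmetic subtree} of depth $k$ and gap $n$ is a copy of the $q$-ary tree of depth $k$ in which the successors of each nonterminal vertex $v$ lie $n$ levels beyond $v$, one through each child of $v$.
For $A\subset(\Lambda^\ast)^d$ put
\[
\dn_N(A)=\frac1{N^d}\sum_{\bl\in\{0,\ldots,N-1\}^d}\frac{|A\cap(\Lambda^{l_1}\times\cdots\times\Lambda^{l_d})|}{q^{l_1+\cdots+l_d}},
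\qquad \overline{\dn}(A)=\limsup_{N\to\infty}\dn_N(A).
\]
The lower density of a subset of $\bN$ is denoted by $\underline{\dn}$.

Fix $k\ge1$ and nonconstant polynomials $P_1,\ldots,P_d\in\bZ[m]$ with positive leading coefficients.
Let $A_m$ be the set of tuples $(v_1,\ldots,v_d)$ for which there are arithmetic subtrees $\Sigma_i$, of depth $k$, root $v_i$, and gap $P_i(m)$, such that
\[\Sigma_1\times\cdots\times\Sigma_d\subset A.\]
Following \cite{FJ}, we call $\overline G(A)=\{m\colon\overline{\dn}(A_m)>0\}$ the set of \emph{generic parameters}.

\subsubsection{Cartesian products of arithmetic subtrees}

\begin{thmx}[= Theorem \ref{direct} for the full tree]\label{ThmA}
Suppose that $P_i(0)=0$ for all $i$.
If $A\subset(\Lambda^\ast)^d$ and $\overline{\dn}(A)>0$, then $\underline{\dn}(\overline G(A))>0$.
In particular, $A$ contains a Cartesian product of $d$ arithmetic subtrees of depth $k$ with gaps $P_1(m),\ldots,P_d(m)$ for some $m$.
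\end{thmx}

The case $d=2$, $P_1=P_2=m$ answers \cite[Question 1.4]{BF}.
As observed in \cite{BF}, it also answers the question asked there about free products in degenerate directions.
For linear gaps, the case $d=1$ gives the Furstenberg--Weiss theorem, and unions of levels give the multidimensional Szemer\'edi theorem.
Keeping only the tuples of equal depth gives the configuration of \cite{FS}, with the direction of its levels prescribed.

\subsubsection{Trees of positive dimension}

Our proof does not need the ambient trees to be homogeneous.
In the setting of \cite{FJ} it gives the following version of Gallai's theorem.

\begin{thmx}[= Theorem \ref{colouring} for $r=2$]\label{ThmB}
Suppose that $P_i(0)=0$ for all $i$, and let $T_1,\ldots,T_d\subset\Lambda^\ast$ be trees of positive upper Minkowski dimension.
Every finite colouring of $T_1\times\cdots\times T_d$ has a monochromatic Cartesian product of binary arithmetic subtrees of depth $k$ with gaps $P_1(m),\ldots,P_d(m)$ for some $m$.
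\end{thmx}

\subsubsection{Transference from $\bZ^d$}

Choose $d$ infinite words independently and uniformly, and let $E\subset\bN^d$ be the set of $\bl$ such that their prefixes of lengths $l_1,\ldots,l_d$ form an element of $A$.
Let $\gamma_N(m)$ be the expected proportion of $\ba\in\{0,\ldots,N-1\}^d$ such that $E$ contains the grid
\[\{\ba+(j_1P_1(m),\ldots,j_dP_d(m))\colon 0\le j_1,\ldots,j_d\le k\}.\]
For most $m$, products of trees in $A$ are at least as abundant as grids in $E$.

\begin{thmx}[= Theorem \ref{transference} for the full tree]\label{ThmC}
Omitting the finitely many $m$ for which some $P_i(m)\le0$, we have
\[\lim_{M\to\infty}\limsup_{N\to\infty}\ \sup_{A}\ \frac1M\sum_{m=1}^M\big(\gamma_N(m)-\dn_N(A_m)\big)_+=0.\]
\end{thmx}

\begin{remark}
Theorem \ref{ThmC} is sharp in two ways.
If $A$ is a union of levels, then $\dn_N(A_m)=\gamma_N(m)$.
Also, the average over $m$ cannot be dropped: in Example \ref{exceptional}, infinitely many gaps are popular for grids but do not occur at all for trees.
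By contrast, the martingale argument for a single tree in \cite[proof of Theorem 4.2]{FJ} discards only finitely many gaps.
\end{remark}

\subsubsection{The method}

Grow a random subtree in each coordinate, without requiring the successors of a vertex to pass through distinct children.
By convexity, the product of these subtrees lies in $A$ with probability at least a power of the probability of a grid.
It remains to show that prescribing the first letter of each branch changes this probability very little.

The difficulty is that the event seen by one tree depends on $m$ through the levels of the other trees, so it may encode exactly the letter we wish to prescribe.
This resembles a locally decodable code, and we use the entropy count by which Katz and Trevisan \cite{KT} showed that such codes cannot be short.
It requires many grids whose branching levels are linearly ordered and which together occupy few points of $\bZ^d$.
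These are Kakeya-type sets (compare \cite{GR}), and we construct them by Bergelson's PET induction \cite{Be}.
The entropy is measured against randomly sampled paths, as in the approach to hypergraph regularity of Ishigami \cite{Is} and Austin and Tao \cite{AT}.
A single pigeonhole argument then regularises the product and rules out the encoding.

\subsection*{Organisation of the paper}
Section \ref{setup} contains the combinatorial and probabilistic background.
We construct the Kakeya-type sets in Section \ref{kakeya_section} and use them in Section \ref{comparison_section} to compare different random subtrees.
The transference principle follows in Section \ref{transference_section}, and the direct theorems in Section \ref{direct_section}.

\section{Trees and random subtrees}\label{setup}

Fix integers $d,k\ge1$ and $2\le r\le q$, a real number $0<\theta\le1$, and nonconstant polynomials $P_1,\ldots,P_d\in\bZ[m]$ with positive leading coefficients.
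All constants may depend on these data.
We write $\bN=\{0,1,\ldots\}$ and $\bj P=(j_1P_1,\ldots,j_dP_d)$, and we compare tuples coordinatewise.
Fix $m_\ast\ge1$ such that $P_i(m)\ge1$ for all $i$ and all $m\ge m_\ast$.

\subsection*{Combinatorial setup}

We mostly use the notation of \cite{FJ}.
For $v,w\in\Lambda^\ast$, write $l(v)$ for the length of $v$, and $v\le w$ if $v$ is a prefix of $w$.
A \emph{tree} is a nonempty set $T\subset\Lambda^\ast$ that is closed under prefixes and has no maximal element.
Its upper Minkowski dimension is $\overline{\dim}_MT=\limsup_N N^{-1}\log_q|T\cap\Lambda^N|$.

Let $\Lambda_r=\{0,\ldots,r-1\}$ and $D=\bigcup_{j=0}^k\Lambda_r^j$.
An \emph{arithmetic subtree} with gap $n\ge1$ is the image of a map $\iota\colon D\to\Lambda^\ast$ with the following property: whenever $l(w)<k$, the $r$ words $\iota(wb)$, $b\in\Lambda_r$, have length $l(\iota(w))+n$ and extend $r$ distinct children of $\iota(w)$.
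Its root is $\iota(\emptyset)$.
For $A\subset(\Lambda^\ast)^d$ and $m\ge m_\ast$, the set $A_m$ is defined as in the introduction, using these $r$-ary subtrees.

A \emph{Markov tree} is a Borel probability measure $\tau$ on the space of infinite words over $\Lambda$, which we call \emph{paths}.
Let $\tau(v)$ be the measure of the set of paths extending $v$, and let $|\tau|=\{v\colon\tau(v)>0\}$.
For $v\in|\tau|$, let $\tau[v]$ be $\tau$ conditioned on extending $v$.
The prefix of length $t$ of a path $x$ is $x|_t$.
We only consider paths whose prefixes all lie in $|\tau|$.
The set of \emph{branching vertices} is
\[B(\tau)=\{v\in|\tau|\colon\tau(vb)\ge\theta\tau(v)\text{ for at least }r\text{ letters }b\}.\]
If $\tau$ is uniform and $\theta=1/q$, then $B(\tau)=\Lambda^\ast$.

Given Markov trees $\tau_1,\ldots,\tau_d$, let $\btau$ be their product and put $B(\btau)=\prod_iB(\tau_i)$.
Let $\bx=(x_1,\ldots,x_d)$ have law $\btau$, and write $\bx|_{\bl}=(x_1|_{l_1},\ldots,x_d|_{l_d})$.
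Let $\Grid(\ba,m)$ be the event that $\bx|_{\ba+\bj P(m)}\in A$ for all $\bj\in\{0,\ldots,k\}^d$.
For a box $I\subset\bN^d$, that is, a product of finite intervals, define
\[\dn_I(A)=\bE_{\bl\in I}\,\bP(\bx|_{\bl}\in A),\qquad \gamma_I(m)=\bE_{\ba\in I}\,\bP(\Grid(\ba,m)).\]
Here $\bE_{\bl\in I}$ denotes the uniform average.
The \emph{upper density} $\overline{\dn}(A)$ is the upper limit of $\dn_I(A)$ along the boxes $\{0,\ldots,N-1\}^d$.
The \emph{upper Banach density} $\dn^\ast(A)$ is the upper limit along all boxes whose shortest side tends to infinity.
We put
\[\overline G(A)=\{m\ge m_\ast\colon\overline{\dn}(A_m)>0\},\qquad G^\ast(A)=\{m\ge m_\ast\colon\dn^\ast(A_m)>0\}.\]

\begin{eg}[Infinitely many exceptional gaps]\label{exceptional}
Take $d=q=r=2$, $k=1$, $P_1=P_2=m$, and uniform Markov trees.
Let $n_s=10^{s^2}$ for $s\ge1$.
The set
\[E=\{a\in\bN\colon (a\bmod n_s)<n_s-n_{s-1}\text{ for all }s\ge2\}\]
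has lower density at least $0.99$.
Writing $u_t$ for the $t$-th letter of $u$, define
\[f(u,a)=\sum_{s\colon n_s\le l(u)}u_{l(u)-n_s+1}\lfloor a/n_s\rfloor \pmod 2,\qquad
A=\{(u,v)\colon l(v)\in E,\ f(u,l(v))=0\}.\]
If $a\in E$, then adding $n_s$ to $a$ changes the parity of $\lfloor a/n_{s'}\rfloor$ exactly when $s'=s$.
Hence $f(u,a)+f(u,a+n_s)=u_{l(u)-n_s+1}$ whenever $l(u)\ge n_s$.
In an arithmetic subtree with gap $n_s$, this letter equals $1$ for one successor $u$ of the root.
Therefore $A_{n_s}=\emptyset$.

On the other hand, if $a_2,a_2+n_s\in E$, then $\Grid(\ba,n_s)$ consists of four homogeneous linear equations modulo $2$.
So $\gamma_N(n_s)\ge1/32$ for every $s$, once $N$ is large.
\end{eg}

\subsection*{Probabilistic setup}

A \emph{selector} for $\tau$ assigns to each $v\in|\tau|$ a path extending $v$.
A \emph{free selector} is a random selector $\zeta$ whose values $\zeta(v)$ are independent, with laws $\tau[v]$.

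A \emph{rule} $\rho$ for $\tau$ gives, for each $b\in\Lambda_r$ and $v\in|\tau|$, a probability vector $\rho_b(\cdot\mid v)$ on $\Lambda$ such that
\[\rho_b(c\mid v)\le\theta^{-1}\tau(vc)/\tau(v)\qquad(c\in\Lambda).\]
Two rules will be used.
The \emph{free rule} is $\rho_b(c\mid v)=\tau(vc)/\tau(v)$.
The \emph{splitting rule} agrees with the free rule for $v\notin B(\tau)$.
For $v\in B(\tau)$, it takes $\rho_0(\cdot\mid v),\ldots,\rho_{r-1}(\cdot\mid v)$ to be point masses at $r$ distinct letters $c$ with $\tau(vc)\ge\theta\tau(v)$.

Given a rule and \emph{branching levels} $t_0,\ldots,t_{k-1}\in\bN$, we define random paths $(x_w)_{w\in D}$.
Let $x_\emptyset$ have law $\tau$, and put
\[x_{wb}=\xi_{wb}(x_w|_{t_{l(w)}}).\]
Here the paths $\xi_{wb}(v)$ are independent of each other and of $x_\emptyset$, and $\xi_{wb}(v)$ has law $\sum_c\rho_b(c\mid v)\tau[vc]$.
Thus $x_{wb}$ copies its parent up to the branching level, chooses one letter by the rule, and then continues according to $\tau$.
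By induction on $l(w)$, the law of $x_w$ is at most $\theta^{-l(w)}\tau$.

We do this independently in each coordinate $i$, with a rule for $\tau_i$ and levels $t_{i,j}$.
For $\bw\in D^d$, write $\bx_{\bw}=(x_{1,w_1},\ldots,x_{d,w_d})$ and $l(\bw)=(l(w_1),\ldots,l(w_d))$.
The tuple of root paths is $\bx_\emptyset$.
Its law is $\btau$, whatever the rules and levels are.

\begin{lemma}\label{box}
Let $\bw\in D^d$, and suppose that $J=\{i\colon w_i\ne\emptyset\}$ is nonempty.
For $i\in J$, let $s_i>t_{i,l(w_i)-1}$ be an integer.
Let $\psi$ be a measurable function with $|\psi|\le1$, and let $\Pi$ be a finite product of $[0,1]$-valued measurable functions, each of a single $\bx_{\bw'}$ with $\bw'\not\ge\bw$.
Then
\[\bE\big|\bE[\psi(\bx_{\bw})\Pi\mid\bx_\emptyset]\big|\le\Big(\theta^{-dk}\,\bE\prod_{\omega\in\{0,1\}^J}\psi(\bx(\omega))\Big)^{2^{-|J|}}.\]
On the right, $\bx$ has law $\btau$; given $\bx$, the paths $z_i$ are independent with laws $\tau_i[x_i|_{s_i}]$; and $\bx(\omega)$ is obtained from $\bx$ by replacing $x_i$ with $z_i$ whenever $\omega_i=1$.
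\end{lemma}

\begin{proof}
Let $\mathcal F$ be generated by the root paths, all the selectors except $\xi_{i,w_i}$ $(i\in J)$, and the prefixes $u_i=x_{i,w_i}|_{s_i}$ $(i\in J)$.
The prefix $u_i$ includes the letter chosen by the rule.
So, given $\mathcal F$, the paths $x_{i,w_i}$ $(i\in J)$ are independent with laws $\tau_i[u_i]$, and all other paths are functions of them.

If $\bw'\not\ge\bw$, then $w_i'\not\ge w_i$ for some $i\in J$, and $x_{i,w_i'}$ is $\mathcal F$-measurable.
Hence, given $\mathcal F$, each factor of $\Pi$ omits at least one of the variables $x_{i,w_i}$, $i\in J$.
Applying Cauchy--Schwarz once in each of these variables, as usual for box norms \cite{Go}, gives
\[\big|\bE[\psi(\bx_{\bw})\Pi\mid\mathcal F]\big|\le\beta(\bx_{\bw}),\]
where $\beta(\bx)\ge0$ is defined by
\[\beta(\bx)^{2^{|J|}}=\bE\Big[\prod_\omega\psi(\bx(\omega))\ \Big|\ (x_i|_{s_i})_{i\in J},\ (x_i)_{i\notin J}\Big].\]
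Now use Jensen's inequality and the fact that the law of $\bx_{\bw}$ is at most $\theta^{-dk}\btau$.
\end{proof}

\section{Polynomial Kakeya-type sets}\label{kakeya_section}

A \emph{parameter} is a pair $(\ba,m)\in\bZ^d\times\bZ$.
A \emph{cell} of \emph{slope} $\bj\in\{0,\ldots,k\}^d$ is a tuple $Q\in\bZ[m]^d$ with $\deg(Q_i-j_iP_i)<\deg P_i$ for all $i$.
We think of it as the map $(\ba,m)\mapsto\ba+Q(m)$.
The points of a grid are given by the cells $\bj P$.

A \emph{move} is a pair $g=(U,h)$, where $h\in\bZ$ and $U\in\bZ[m]^d$ satisfies $\deg U_i<\deg P_i$.
It acts on parameters by
\[g(\ba,m)=(\ba+U(m),m+h).\]
Moves form a group under composition.
Composing a cell with a move gives the cell
\[Q^g(m)=U(m)+Q(m+h),\]
which has the same slope, and $Q^{gg'}=(Q^g)^{g'}$.

For $1\le i\le d$ and $0\le j\le k$, define the \emph{drift} $\sigma_{i,j}(g)\in\mathbb Q$ by
\begin{equation}\label{drift}
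U_i(m)+jP_i(m+h)-jP_i(m)=\sigma_{i,j}(g)P_i'(m)+(\text{terms of degree less than }\deg P_i').
\end{equation}
It measures how far $g$ displaces the level $a_i+jP_i(m)$.
Comparing leading coefficients shows that $\sigma_{i,j}(gg')=\sigma_{i,j}(g)+\sigma_{i,j}(g')$.

For a cell $Q$ of slope $\bj$ and $h\in\bZ$, the move $b=b(Q,h)=(Q-Q(\cdot+h),h)$ satisfies
\begin{equation}\label{pivot}
Q^b=Q,\qquad \widetilde Q^{\,b}-Q=(\widetilde Q-Q)(\cdot+h),\qquad \sigma_{i,j}(b)=(j-j_i)h
\end{equation}
for every cell $\widetilde Q$.

\begin{prop}\label{kakeya}
For every $c\ge1$ and $\eta>0$ there is an integer $L_0$ with the following property.
Let $\kappa\in\bN$, let $\bn\in\{0,\ldots,k\}^d$ be nonzero, and let $\cQ$ be a set of at most $c$ cells whose slopes are all $\ge\bn$.
Then there are moves $g_1,\ldots,g_L$, with $1\le L\le L_0$, such that
\begin{enumerate}
\item[(i)] $|\{Q^{g_s}\colon Q\in\cQ,\ 1\le s\le L\}|\le\eta L$;
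\item[(ii)] $\sigma_{i,n_i-1}(g_{s+1})>\sigma_{i,n_i-1}(g_s)+\kappa$ whenever $n_i\ge1$ and $s<L$;
\item[(iii)] $|\sigma_{i,j}(g_s)|\le(\kappa+1)L_0$ for all $i,j,s$.
\end{enumerate}
\end{prop}

It will be important that $L_0$ depends neither on $\kappa$ nor on the coefficients of the cells.

\begin{proof}
If $\cQ$ is empty, take $L=1$ and the identity move.
Otherwise choose $R_0\ge1$ with $2^{1-R_0}\le\eta$, and put $h_\nu=(\kappa+1)(k+1)^{\nu-1}$.
We choose cells $Q_1,Q_2,\ldots$ and write
\[b_\nu=b(Q_\nu,h_\nu),\qquad \Gamma_{\mu,\nu}=\{b_\mu^{e_\mu}\cdots b_\nu^{e_\nu}\colon e_\mu,\ldots,e_\nu\in\{0,1\}\}.\]

Let $Q_1=\cdots=Q_{R_0}$ be any member of $\cQ$, and put
\[\cQ_{R_0}=\{Q^g\colon Q\in\cQ\setminus\{Q_1\},\ g\in\Gamma_{1,R_0}\}.\]
If $\nu\ge R_0$ and $\cQ_\nu\ne\emptyset$, choose $Q_{\nu+1}\in\cQ_\nu$ with $\deg(Q_{\nu+1}-Q_\nu)$ minimal.
Here the degree and leading coefficient are those of a polynomial with coefficients in $\bZ^d$.
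Then put
\[\cQ_{\nu+1}=\big\{Q,\ Q^{b_{\nu+1}}\colon Q\in\cQ_\nu\setminus\{Q_{\nu+1}\}\big\}.\]
We have $Q_\nu\notin\cQ_\nu$ and $|\cQ_\nu|\le2^\nu c$.

We claim that the process stops after boundedly many steps.
Let $\omega_\nu(n)$ be the number of distinct leading coefficients among the polynomials $Q-Q_\nu$ of degree $n$, where $Q\in\cQ_\nu$.
By (\ref{pivot}), applying $b_{\nu+1}$ to $Q$ does not change the leading term of $Q-Q_{\nu+1}$.
Moreover,
\[Q-Q_{\nu+1}=(Q-Q_\nu)-(Q_{\nu+1}-Q_\nu).\]
With $n_0=\deg(Q_{\nu+1}-Q_\nu)$, minimality therefore gives
\[\omega_{\nu+1}(n)=\omega_\nu(n)\quad(n>n_0),\qquad\omega_{\nu+1}(n_0)=\omega_\nu(n_0)-1.\]
So the vectors $\omega_\nu$, indexed by $0\le n\le\max_i\deg P_i$, decrease strictly in the lexicographic order that starts from the highest degree.
Their entries are at most $2^\nu c$.
All sequences of vectors with these two properties form a finitely branching tree with no infinite path.
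By K\"onig's lemma, $\cQ_R=\emptyset$ for some $R\le R_1$, where $R_1$ depends only on $c$ and $R_0$.

Put $L=2^R$ and $L_0=(k+1)^{R_1}$.
Since $b_\nu$ fixes $Q_\nu$, induction on $\nu$ shows that each $Q^g$, with $Q\in\cQ$ and $g\in\Gamma_{1,R}$, equals $Q_\nu^{g'}$ for some $R_0\le\nu\le R$ and $g'\in\Gamma_{\nu+1,R}$.
There are at most $\sum_{\nu=R_0}^R2^{R-\nu}\le\eta L$ such cells, which gives (i).

Every $Q_\nu$ has slope $\ge\bn$.
By (\ref{pivot}),
\[-kh_\nu\le\sigma_{i,n_i-1}(b_\nu)\le-h_\nu\qquad\text{whenever }n_i\ge1.\]
Also $h_\nu-k\sum_{\mu<\nu}h_\mu=\kappa+1$.
Hence listing the products $b_1^{e_1}\cdots b_R^{e_R}$ in decreasing order of $\sum_\nu e_\nu2^\nu$ gives (ii), simultaneously for all these $i$.
Finally, every drift of such a product is at most $k\sum_{\nu\le R}h_\nu\le(\kappa+1)L_0$ in absolute value, which is (iii).
\end{proof}

\section{The comparison principle}\label{comparison_section}

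We now show that the choice of rule has little effect for most parameters.
The induction requires a class of events larger than the one we are finally interested in.

\subsection{Systems and level assignments}

A \emph{factor} $\phi$ consists of
\begin{itemize}
\item a \emph{node} $\bw_\phi\in D^d$,
\item a cell $Q_\phi$ whose slope is $\ge l(\bw_\phi)$, and
\item a measurable $\{0,1\}$-valued function $f^\phi_Q$ on $d$-tuples of paths, for every cell $Q$.
\end{itemize}
A \emph{system} is a finite list of factors.
Its value at a move $g$ is the random variable
\[\Pi_g=\prod_\phi f^\phi_{Q_\phi^g}(\bx_{\bw_\phi}).\]
Thus each factor depends on $g$ only through a single cell.

A \emph{level assignment} on a finite set $\Gamma$ of moves gives branching levels $t_{i,j}(g)\in\bN$ for each $g\in\Gamma$.
It is \emph{monotone} if
\[\sigma_{i,j}(g)<\sigma_{i,j}(g')\quad\Longrightarrow\quad t_{i,j}(g)<t_{i,j}(g')\]
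for all $1\le i\le d$, $0\le j<k$, and $g,g'\in\Gamma$.

Given a system, a level assignment, and two $d$-tuples of rules $\rho,\rho'$, put
\[\err(g)=\bE\big|\bE_\rho[\Pi_g\mid\bx_\emptyset]-\bE_{\rho'}[\Pi_g\mid\bx_\emptyset]\big|.\]
In both terms the random paths are generated with the branching levels $t_{i,j}(g)$.

\subsection{Comparison of rules}

\begin{thm}\label{comparison}
Let $W\subset D^d$ be nonempty and downward closed, let $c\ge1$, and let $0<\eps\le1$.
There is an integer $C=C(W,c,\eps)$ with the following property.
For every set $\cQ$ of at most $c$ cells, there is a finite nonempty set $\Gamma$ of moves, all of whose drifts have absolute value at most $C$, such that
\[\bE_{g\in\Gamma}\err(g)\le\eps.\]
This holds for all Markov trees, all rules, all monotone level assignments on $\Gamma$, and all systems of at most $c$ factors with nodes in $W$ and cells $Q_\phi\in\cQ$.
\end{thm}

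\begin{proof}
We use induction on $|W|$.
If $|W|=1$, then $\Pi_g$ is a function of $\bx_\emptyset$, so $\err(g)=0$ and the identity move suffices.
Otherwise let $\bw$ be a maximal element of $W$, and put
\[W'=W\setminus\{\bw\},\qquad\bn=l(\bw),\qquad J=\{i\colon n_i\ge1\}.\]
We will replace the factors at $\bw$ by factors at smaller nodes.

\smallskip\noindent\emph{Step 1: the set of moves.}
Choose $0<\eta\le1$ so that
\begin{equation}\label{eta}
\theta^{-dk}(c\eta)^{1/2}\le(\eps/4)^{2^d},
\end{equation}
and let $L_0$ be given by Proposition \ref{kakeya}.
Put
\[c'=c+cL_0(L_0+1)^d,\qquad\eps'=2^{-c'-1}\eps,\qquad C'=C(W',c',\eps').\]
None of these depends on $\cQ$.

Apply Proposition \ref{kakeya}, with $\kappa=2C'$, to the cells of $\cQ$ with slope $\ge\bn$.
This gives moves $g_1,\ldots,g_L$.
The set $\cQ'=\{Q^{g_s}\colon Q\in\cQ,\ s\le L\}$ has at most $c'$ elements.
Let $\Gamma'$ be given by the induction hypothesis for $W'$, $c'$, $\eps'$, and $\cQ'$, and put
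\[\Gamma=\{g_sg'\colon1\le s\le L,\ g'\in\Gamma'\}.\]
Its drifts are bounded by $C=C'+(2C'+1)L_0$.
By Proposition \ref{kakeya}(ii),
\begin{equation}\label{ordered}
\sigma_{i,n_i-1}(g_sg')<\sigma_{i,n_i-1}(g_{s+1}g'')\qquad(i\in J,\ s<L,\ g',g''\in\Gamma').
\end{equation}
In particular, the products $g_sg'$ are distinct.

Now fix Markov trees, rules, a monotone level assignment, and a system.
By (\ref{ordered}) and monotonicity, there are integers $0\le t_i^1<\cdots<t_i^{L+1}$ for each $i\in J$ such that
\begin{equation}\label{frozen}
t_i^s\le t_{i,n_i-1}(g_sg')<t_i^{s+1}\qquad(1\le s\le L,\ g'\in\Gamma').
\end{equation}
These integers do not depend on $g'$.

\smallskip\noindent\emph{Step 2: prediction from sampled paths.}
For $i\in J$ and $1\le s\le L+1$, let $\zeta_{i,s}$ be a free selector for $\tau_i$.
Take these independent of each other and of all other random paths.
For a tuple of paths $\bx$ and $\by\in\{0,\ldots,L+1\}^J$, let $\bx^{\by}$ be obtained from $\bx$ by the replacements
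\[x_i\ \longmapsto\ \zeta_{i,y_i}\big(x_i|_{t_i^{y_i}}\big)\qquad(i\in J,\ y_i\ge1).\]

Let $V$ be the set of pairs $(\phi,Q)$, where $\phi$ is a factor with node $\bw$ and $Q\in\{Q_\phi^{g_1},\ldots,Q_\phi^{g_L}\}$.
Proposition \ref{kakeya}(i) gives $|V|\le c\eta L$.
Fix $g'\in\Gamma'$ until the end of Step 3, and define
\[F(\bx)=\big(f^\phi_{Q^{g'}}(\bx)\big)_{(\phi,Q)\in V},\qquad
\Phi_s(\bx)=\prod_{\phi\colon\bw_\phi=\bw}f^\phi_{Q_\phi^{g_sg'}}(\bx).\]
Each of $\Phi_1,\ldots,\Phi_L$ is a function of $F$.
We have $\Pi_{g_sg'}=\Phi_s(\bx_{\bw})\,\Pi'_{g_sg'}$, where $\Pi'$ is the product of the factors with nodes in $W'$.

For $1\le s\le L+1$, consider the array of zeros and ones
\[Y_s(\bx)=\big(F(\bx^{\by})\big)_{\by\in\{0,\ldots,s\}^J\setminus\{0\}}.\]
Let $\bx$ have law $\btau$.
For $s\le L$ and each possible value $\pi$ of the array, put
\[\alpha_s(\pi)=\bE[\Phi_s(\bx)\mid Y_s(\bx)=\pi]\in[0,1].\]
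The expectation is over both $\bx$ and the selectors, and we put $\alpha_s(\pi)=0$ if the conditioning event is null.
Define
\[\psi_s=\Phi_s-\alpha_s\circ Y_s.\]
This function has absolute value at most $1$, and involves only the selectors $\zeta_{i,s'}$ with $s'\le s$.
For every value of the selectors,
\begin{equation}\label{decomposition}
\Pi_{g_sg'}=\psi_s(\bx_{\bw})\,\Pi'_{g_sg'}+\sum_\pi\alpha_s(\pi)\,1_{\{Y_s(\bx_{\bw})=\pi\}}\,\Pi'_{g_sg'}.
\end{equation}

\smallskip\noindent\emph{Step 3: the first term is small for most $s$.}
Put
\[\beta_s=\bE\prod_{\omega\in\{0,1\}^J}\psi_s\big(\bx^{(s+1)\omega}\big),\]
where the expectation is again over $\bx$ and the selectors.
We claim that $\psi_s(\bx^{(s+1)\omega})$ is a function of $Y_{s+1}(\bx)$ whenever $\omega\ne0$.
Indeed, replacing $x_i$ by $\zeta_{i,s+1}(x_i|_{t_i^{s+1}})$ does not change its prefixes of lengths $t_i^1,\ldots,t_i^s$.
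Hence, for every $\by\in\{0,\ldots,s\}^J$,
\[\big(\bx^{(s+1)\omega}\big)^{\by}=\bx^{\by'},\qquad
y_i'=\begin{cases}y_i&\text{if }y_i\ge1,\\(s+1)\omega_i&\text{if }y_i=0.\end{cases}\]
Since $\by'\ne0$, the claim follows.

Write $F$, $\Phi_s$, and $Y_s$ for their values at $\bx$, and note that $Y_{s+1}$ determines $Y_s$.
Conditioning on $Y_{s+1}$ gives
\[\beta_s\le\bE\big|\bE[\psi_s(\bx)\mid Y_{s+1}]\big|=\bE\big|\bE[\Phi_s\mid Y_{s+1}]-\bE[\Phi_s\mid Y_s]\big|.\]
Let $H$ denote Shannon entropy, with natural logarithms.
The difference $H(F\mid Y_s)-H(F\mid Y_{s+1})$ is the expected relative entropy of the law of $F$ given $Y_{s+1}$ with respect to its law given $Y_s$.
As $\Phi_s$ is the indicator of an event determined by $F$, the inequalities of Pinsker and Jensen give
\[\beta_s\le\big(H(F\mid Y_s)-H(F\mid Y_{s+1})\big)^{1/2}.\]
The differences on the right telescope, and $H(F)\le|V|\le c\eta L$.
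Therefore
\begin{equation}\label{entropy}
\frac1L\sum_{s=1}^L\beta_s\le(c\eta)^{1/2}.
\end{equation}

Fix the selectors $\zeta_{i,s'}$ with $s'\le s$, and apply Lemma \ref{box} to $\psi_s$ and $\Pi'_{g_sg'}$, with $s_i=t_i^{s+1}$.
Its hypotheses hold by the maximality of $\bw$ and the upper bound in (\ref{frozen}).
Averaging over the selectors and using Jensen's inequality, we get
\[\bE_\zeta\,\bE\big|\bE_\rho[\psi_s(\bx_{\bw})\Pi'_{g_sg'}\mid\bx_\emptyset]\big|\le(\theta^{-dk}\beta_s)^{2^{-|J|}},\]
and likewise for $\rho'$.
By (\ref{entropy}), (\ref{eta}), and concavity, the average of the right side over $s$ is at most $\eps/4$.
So, for each $g'$, the first term of (\ref{decomposition}) contributes at most $\eps/2$ to the average of $\err(g_sg')$ over $s$.

\smallskip\noindent\emph{Step 4: the remaining terms are systems on $W'$.}
Fix $s$, $\pi$, and the selectors $\zeta$, and now let $g'$ vary.
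This makes sense because the index set of the array $Y_s$ does not depend on $g'$.
We claim that
\begin{equation}\label{newsystem}
1_{\{Y_s(\bx_{\bw})=\pi\}}\,\Pi'_{g_sg'}
\end{equation}
is the value at $g'$ of a system with nodes in $W'$ and cells in $\cQ'$, when the branching levels are $t_{i,j}(g_sg')$.

A factor $\phi$ of $\Pi'$ keeps its node and functions, and its cell becomes $Q_\phi^{g_s}\in\cQ'$.
The indicator in (\ref{newsystem}) is a product, over $(\phi,Q)\in V$ and $\by\in\{0,\ldots,s\}^J\setminus\{0\}$, of the indicators of the events
\begin{equation}\label{entry}
f^\phi_{Q^{g'}}\big((\bx_{\bw})^{\by}\big)=\pi_{\phi,Q,\by}.
\end{equation}
Let $\bw'$ be obtained from $\bw$ by replacing $w_i$ with its parent for each $i\in J$ with $y_i\ge1$.
Then $\bw'\in W'$, since $\by\ne0$.
By the lower bound in (\ref{frozen}), the path $x_{i,w_i}$ agrees with its parent up to level $t_i^s$.
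Hence $(\bx_{\bw})^{\by}=(\bx_{\bw'})^{\by}$.

The map $\bx\mapsto\bx^{\by}$ does not depend on $g'$.
So the indicator of (\ref{entry}) is the value at $g'$ of a factor with node $\bw'$ and cell $Q\in\cQ'$.
The slope of this cell is $\ge l(\bw)\ge l(\bw')$, as required.
There are at most $c+|V|(L+1)^d\le c'$ factors in all, which proves the claim.

Drifts are additive, so $g'\mapsto t_{i,j}(g_sg')$ is a monotone level assignment on $\Gamma'$.
By the induction hypothesis, the error of the system (\ref{newsystem}) has average at most $\eps'$ over $g'\in\Gamma'$.
There are at most $2^{c'}$ values of $\pi$.
The coefficients $\alpha_s(\pi)$ depend on $g'$, but they always lie in $[0,1]$.
Averaging over $s$ and $\zeta$, and adding the contribution from Step 3, we obtain
\[\bE_{g\in\Gamma}\err(g)\le\eps/2+2^{c'}\eps'=\eps.\qedhere\]
\end{proof}

\section{The transference principle}\label{transference_section}

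\begin{thm}\label{transference}
For every $\eps>0$ there is $M$ such that, for every finite interval $\cM\subset[m_\ast,\infty)$ of at least $M$ integers, there is $N$ with the following property.
For all Markov trees $\tau_1,\ldots,\tau_d$, every $A\subset B(\btau)$, and every box $I\subset\bN^d$ with sides at least $N$,
\[\bE_{m\in\cM}\,\bE_{\ba\in I}\,\bP\big(\Grid(\ba,m)\text{ holds and }\bx|_{\ba}\notin A_m\big)\le\eps.\]
In particular, $\bE_{m\in\cM}\big(\gamma_I(m)-\dn_I(A_m)\big)_+\le\eps$.
\end{thm}

Let $p=(\ba,m)$, with $\ba\in\bN^d$ and $m\ge m_\ast$.
Generate random paths with the branching levels $t_{i,j}=a_i+jP_i(m)$, and put
\[\Sigma_i=\big\{x_{i,w}|_{a_i+l(w)P_i(m)}\colon w\in D\big\}.\]
The conditional probability of $\Sigma_1\times\cdots\times\Sigma_d\subset A$ given $\bx_\emptyset$ depends only on $\bv=\bx_\emptyset|_{\ba}$.
Denote it by $Z^{\mathrm{free}}(\bv)$ for the free rules and by $Z^{\mathrm{split}}(\bv)$ for the splitting rules, and let
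\[e(p)=\bE\big|Z^{\mathrm{free}}(\bx|_{\ba})-Z^{\mathrm{split}}(\bx|_{\ba})\big|\in[0,1].\]
For all other parameters $p$, put $e(p)=0$.

\begin{lemma}\label{convexity}
If $A\subset B(\btau)$, $\ba\in\bN^d$, and $m\ge m_\ast$, then
\[\bP\big(\Grid(\ba,m)\text{ holds and }\bx|_{\ba}\notin A_m\big)\le e(\ba,m)^{r^{-dk}}.\]
\end{lemma}

\begin{proof}
Condition on the roots $\bv$, and first use the free rules.
Let $\Xi_i=\{x_i|_{a_i+jP_i(m)}\colon0\le j\le k\}$, where the $x_i$ are independent with laws $\tau_i[v_i]$.
For every $K\subset\Lambda^\ast$,
\begin{equation}\label{sidorenko}
\bP(\Sigma_i\subset K)\ge\bP(\Xi_i\subset K)^{r^k}.
\end{equation}
To see this, let $z_n(v)$ and $y_n(v)$ be the two probabilities for depth $n$ and root $v$.
Then $z_0=y_0=1_K$, and
\[z_n(v)=1_K(v)\big(\bE z_{n-1}(v')\big)^r,\qquad y_n(v)=1_K(v)\,\bE y_{n-1}(v'),\]
where $v'$ is the prefix of length $l(v)+P_i(m)$ of a path with law $\tau_i[v]$.
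Jensen's inequality gives $z_n\ge y_n^{r^n}$ by induction, proving (\ref{sidorenko}).

Use (\ref{sidorenko}) to replace $\Sigma_i$ by $\Xi_i$ in one coordinate at a time.
At each step, condition on the other coordinates and then apply Jensen's inequality.
This gives
\[Z^{\mathrm{free}}(\bv)\ge\bP\big(\Grid(\ba,m)\mid\bx|_{\ba}=\bv\big)^{r^{dk}}.\]

Now use the splitting rules.
If $\Sigma_1\times\cdots\times\Sigma_d\subset A$, then $\Sigma_i\subset B(\tau_i)$, so almost surely each $\Sigma_i$ is an arithmetic subtree with gap $P_i(m)$.
Hence $Z^{\mathrm{split}}(\bv)=0$ for $\bv\notin A_m$.
For such $\bv$, the conditional probability of $\Grid(\ba,m)$ is at most $|Z^{\mathrm{free}}(\bv)-Z^{\mathrm{split}}(\bv)|^{r^{-dk}}$.
Averaging over $\bv$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transference}]
Assume $\eps\le1$, and put $\eps_1=\frac12\eps^{r^{dk}}$.
Let $\Gamma$ be given by Theorem \ref{comparison} for $W=D^d$, $c=|D|^d$, the error $\eps_1$, and $\cQ=\{\bj P\colon\bj\in\{0,\ldots,k\}^d\}$.
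It does not depend on $\btau$ or $A$.

For $p=(\ba,m)$ and $g=(U,h)\in\Gamma$, the branching levels belonging to the parameter $gp$ are
\[t_{i,j}(g)=a_i+U_i(m)+jP_i(m+h).\]
Call $p$ \emph{regular} if $m\ge m_0$ and $\ba+U(m)\in\bN^d$ for all $(U,h)\in\Gamma$.
By (\ref{drift}), we can choose $m_0$, depending only on $\Gamma$, so that for regular $p$ these levels form a monotone level assignment and $m+h\ge m_\ast$ for all $(U,h)\in\Gamma$.

Fix a regular $p$.
Consider the system with one factor for each $\bw\in D^d$, having node $\bw$, cell $l(\bw)P$, and functions
\[f_Q(\bx)=1_A\big(\bx|_{\ba+Q(m)}\big).\]
We put $f_Q=0$ if $\ba+Q(m)\notin\bN^d$.
The value of this system at $g$ is the indicator of $\Sigma_1\times\cdots\times\Sigma_d\subset A$ for the parameter $gp$.
Comparing the free and splitting rules, Theorem \ref{comparison} gives
\begin{equation}\label{local}
\bE_{g\in\Gamma}\,e(gp)\le\eps_1\qquad\text{for every regular }p.
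\end{equation}

Each $g\in\Gamma$ is a bijection of $\bZ^d\times\bZ$ that shifts $m$ by a constant and shifts $\ba$ by a function of $m$.
Suppose that $|\cM|$ is large in terms of $\Gamma$ and $\eps_1$, and that the sides of $I$ are large in terms of $\Gamma$, $\eps_1$, and $\cM$.
Then at most a proportion $\eps_1/2$ of $I\times\cM$ is not regular.
Moreover, for each $g\in\Gamma$, the symmetric difference of $I\times\cM$ and $g(I\times\cM)$ has size at most $\eps_1|I\times\cM|/2$.
Averaging (\ref{local}) therefore gives
\[\bE_{p\in I\times\cM}\,e(p)\le2\eps_1=\eps^{r^{dk}}.\]
The first assertion follows from Lemma \ref{convexity} and concavity.
The second is immediate from the first.
\end{proof}

\section{Proof of direct theorems}\label{direct_section}

In this section we assume that $P_i(0)=0$ for all $i$.
We begin by combining Theorem \ref{transference} with (\ref{BL}).

\begin{prop}\label{limit}
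For each $s\ge1$, let $\btau^s$ be a product of Markov trees, let $A^s\subset B(\btau^s)$, and let $I_s\subset\bN^d$ be a box.
Densities with index $s$ are taken with respect to $\btau^s$.
Suppose that the shortest side of $I_s$ tends to infinity and that $\liminf_s\dn_{I_s}(A^s)>0$.
Then there is $\delta>0$ such that
\[\Big\{m\ge m_\ast\colon\limsup_{s\to\infty}\dn_{I_s}(A^s_m)\ge\delta\Big\}\]
has positive lower density.
\end{prop}

\begin{proof}
Let $\bx$ have law $\btau^s$, let $\ba$ be uniform in $I_s$ and independent of $\bx$, and put $E_s=\{\bl\in\bN^d\colon\bx|_{\bl}\in A^s\}$.
Let $\mu_s$ be the law of the indicator of $E_s-\ba$, a random element of $\{0,1\}^{\bZ^d}$.
Pass to a subsequence along which $\mu_s$ has a weak-${}^\ast$ limit $\mu$, and along which
\[\lambda(m)=\lim_{s\to\infty}\dn_{I_s}(A_m^s)\]
exists for every $m\ge m_\ast$.

Since the sides of $I_s$ tend to infinity, $\mu$ is invariant under the coordinate shifts $S_1,\ldots,S_d$.
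The cylinder $C$ of points whose coordinate at the origin equals $1$ satisfies $\mu(C)=\lim_s\dn_{I_s}(A^s)>0$.
Moreover, $\gamma_{I_s}(m)$ converges to
\[\gamma(m)=\mu\Big(\bigcap_{\bj\in\{0,\ldots,k\}^d}S_1^{-j_1P_1(m)}\cdots S_d^{-j_dP_d(m)}C\Big).\]
Apply Theorem \ref{transference} to the interval $[m_\ast,M]$, and let first $s$ and then $M$ tend to infinity.
We obtain
\[\frac1M\sum_{m=m_\ast}^M\big(\gamma(m)-\lambda(m)\big)_+\longrightarrow0.\]
By (\ref{BL}), the lower limit of $\frac1M\sum_{m=m_\ast}^M\lambda(m)$ is therefore a positive number $2\delta$.
Since $\lambda\le1$, the set $\{m\colon\lambda(m)\ge\delta\}$ has lower density at least $\delta$.
\end{proof}

\begin{thm}\label{direct}
Let $\tau_1,\ldots,\tau_d$ be Markov trees and let $A\subset B(\btau)$.
If $\overline{\dn}(A)>0$, then $\underline{\dn}(\overline G(A))>0$.
If $\dn^\ast(A)>0$, then $\underline{\dn}(G^\ast(A))>0$.
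\end{thm}

\begin{proof}
Apply Proposition \ref{limit} with $\btau^s=\btau$, $A^s=A$, and boxes along which the density in question is attained.
\end{proof}

Taking uniform Markov trees, $r=q$, and $\theta=1/q$ gives Theorem \ref{ThmA}.
There is also a finite version, which is uniform in the Markov trees.

\begin{thm}\label{finite}
For every $\delta>0$ there is $N$ with the following property.
Let $\tau_1,\ldots,\tau_d$ be Markov trees, let $I\subset\bN^d$ be a box with sides at least $N$, and let $A\subset B(\btau)$ satisfy $\dn_I(A)\ge\delta$.
Then $A$ contains a Cartesian product of arithmetic subtrees with gaps $P_1(m),\ldots,P_d(m)$ for some $m\ge m_\ast$.
\end{thm}

\begin{proof}
A sequence of counterexamples with $N\to\infty$ would satisfy the hypotheses of Proposition \ref{limit}, with $A_m^s=\emptyset$ for all $s$ and $m$.
\end{proof}

\begin{thm}\label{colouring}
Let $T_1,\ldots,T_d$ be trees with $\overline{\dim}_MT_i>\log_q(r-1)$.
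Every finite colouring of $T_1\times\cdots\times T_d$ has a monochromatic Cartesian product of $r$-ary arithmetic subtrees of depth $k$ with gaps $P_1(m),\ldots,P_d(m)$ for some $m\ge m_\ast$.
\end{thm}

\begin{proof}
We use an entropy estimate similar to the one in \cite[Section 2]{FJ}.
Choose $\alpha$ and $\beta$ with
\[\log_q(r-1)<\beta<\alpha<\min_i\overline{\dim}_MT_i.\]
By continuity of entropy, there is $\theta>0$ such that every probability vector on $\Lambda$ with fewer than $r$ entries $\ge\theta$ has base-$q$ entropy at most $\beta$.
We use this value of $\theta$.

For each $i$ there are arbitrarily large $N_i$ with $|T_i\cap\Lambda^{N_i}|\ge q^{\alpha N_i}$.
Let $\tau_i$ be a Markov tree with $|\tau_i|\subset T_i$ that is uniform on $T_i\cap\Lambda^{N_i}$.
Given a prefix $v$, the next letter has base-$q$ entropy at most $1$, and at most $\beta$ if $v\notin B(\tau_i)$.
The chain rule gives
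\[\alpha N_i\le\sum_{l=0}^{N_i-1}\big(\beta+\bP(x_i|_l\in B(\tau_i))\big).\]
Hence $\dn_I(B(\btau))\ge(\alpha-\beta)^d$ for the box $I=\prod_i\{0,\ldots,N_i-1\}$.

If there are $c$ colours, then $B(\btau)$ has a monochromatic subset $A$ with $\dn_I(A)\ge(\alpha-\beta)^d/c$.
Theorem \ref{finite} applies once the $N_i$ are large enough.
\end{proof}

The threshold in Theorem \ref{colouring} is sharp, since the full $(r-1)$-ary tree has dimension $\log_q(r-1)$ and no vertex with $r$ children.

\begin{question}
Let $R$ be a set of positive integers such that, for all $d$ and $k$, every subset of $\bN^d$ of positive upper Banach density contains a grid $\ba+n\{0,\ldots,k\}^d$ with $n\in R$.
Must every dense subset of a product of homogeneous trees contain a Cartesian product of arithmetic subtrees with a common gap in $R$?
Theorem \ref{transference} does not decide this for arbitrary sparse $R$, and Example \ref{exceptional} shows that individual gaps need not transfer.
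\end{question}

\end{document}
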